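\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theoI}{Theorem}
\newtheorem{corI}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{remI}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\K}{\mathbf K}
\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathcal D}
\newcommand{\BB}{\mathcal B}
\newcommand{\FF}{\mathcal F}
\newcommand{\MM}{\mathcal M}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\DR}{\operatorname{DR}}
\newcommand{\Gr}{\operatorname{Gr}}

\title[Generic $b$-function of a power of an ideal]
{The generic Bernstein--Sato polynomial of a high power of an ideal}
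\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\fa$ be an ideal of finite colength in $\C\{x_1,\dots,x_n\}$. We study
the Bernstein--Sato polynomial of a general element of $\fa^N$ for large $N$.
When the blow-up of $\fa$ is a log resolution we compute it exactly, with all
multiplicities and in any number of variables. The answer is given by
inequalities between colengths of ideals and Euler characteristics of
exceptional strata. For arbitrary $\fa$ we determine the roots in $(-1,0)$,
and we show that the roots below $-1$ stop at thresholds whose asymptotics are
given by the Rees valuations. The proofs use the specialization to the normal
cone of $\fa$, differentiation with respect to the coefficients of the
function, and Macaulay's bound on Hilbert functions.
\end{abstract}

\subjclass[2020]{Primary 32S30; Secondary 14F10, 32S40}
\keywords{Bernstein--Sato polynomial, equisingular deformation, Brieskorn lattice}

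\maketitle

\section*{Introduction and motivations}

Let $f$ be a germ of holomorphic function with an isolated critical point.
B.~Malgrange \cite{Mal} expressed its Bernstein--Sato polynomial $b_f$ in terms
of the saturation of the Brieskorn lattice. In a $\mu$-constant family the
roots are therefore fixed modulo $\Z$, but they may jump by integers. They are
constant on a dense open set of the parameter space. This was proved by
A.~Leykin \cite{Ley} for global polynomials, and by R.~Bahloul \cite{Bah} for
the local polynomial of an arbitrary analytic family; see also \cite{BGM}.
These theorems do not say what the generic polynomial is.

For plane branches an answer was conjectured by T.~Yano \cite{Yan}. The case of
one Puiseux pair was settled by P.~Cassou-Nogu\`es \cite{Cas}, and
semi-quasi-homogeneous curves were treated by J.~Brian\c con, M.~Granger,
Ph.~Maisonobe and M.~Miniconi \cite{BGMM}. After the work \cite{ACLM} on two
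Puiseux pairs, G.~Blanco \cite{Bla} proved the conjecture in full. For the
non-generic strata of plane branches see \cite{BG}.

Much less is known in three or more variables. There are algorithms
\cite{BGMM,Sai}. For deformations of Brieskorn--Pham polynomials, M.~Saito
\cite{Sai} describes the jumps under a multiplicity one hypothesis on the
spectrum and a lower bound on the minimal exponent. Without such hypotheses the
eigenspaces of the monodromy are large, they have Jordan blocks, and several
exceptional divisors contribute to each of them. One must then compute the rank
of a large matrix of periods, and the non-vanishing of its entries does not
suffice.

We solve this problem, in every dimension, for the general elements of high
powers of an ideal whose blow-up is a log resolution. The outcome resembles
Hall's marriage theorem. A union of exceptional strata carries a certain number
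of vanishing cycles, and only a certain number of differential forms can have
periods of a given order over them. If there are fewer forms than cycles, then
$b_f$ must have a root below $-1$. We prove that for generic $f$ there is no
other cause for such roots, and that the same count in codimension $j$ decides
whether the multiplicity is at least $j$. For an arbitrary ideal we prove an
asymptotic form of the criterion for roots.

Two ideas are borrowed. Differentiating periods along a $\mu$-constant
deformation goes back to A.~Varchenko \cite{Var} and is central in \cite{Bla}.
Bounding a family of degenerate linear forms by the square of their annihilator
is the tangent space computation for catalecticant varieties \cite{IK}.

\medskip\noindent{\bf Note.}
Throughout, $n\ge2$ and $\N=\{0,1,\dots\}$. The letter $C$ and the symbol $O$
denote constants that depend only on $\fa$ and on data fixed beforehand. They
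never depend on the power $N$ or on the exponent $\kappa$.

\section{Statement of the main results}

Let $\OO=\C\{x_1,\dots,x_n\}$, with maximal ideal $\fm$, and let
$\Omega=\OO\,dx$ be the module of $n$-forms. Let $\fa$ be an $\fm$-primary
ideal. A general element of $\fa^N$ has an isolated singularity. By finite
determinacy and \cite[Th.~1]{Bah}, its Bernstein--Sato polynomial is constant
on a dense Zariski open subset of $\fa^N/\fa^{N'}$ for $N'\gg0$. We denote this
polynomial by $b_N(s)$.

Let $Y$ be the normalized blow-up of $\fa$. Write
\[
L=\fa\OO_Y=\OO_Y(-D),\qquad D=\sum d_iE_i,\qquad E=\bigcup E_i .
\]
Given a rational number $\kappa>0$, we call $E_i$ \emph{resonant} if
$\kappa d_i\in\Z$.

We say that $\fa$ is a \emph{normal crossing ideal} if its blow-up is smooth
and $E$ has simple normal crossings. Assume this for the moment and put
$a_i=1+\ord_{E_i}dx$. A \emph{stratum} is a connected component of an
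intersection of one or more $E_i$. It is \emph{resonant} if all the $E_i$
containing it are. Codimensions are taken in $Y$. For a resonant stratum $S$
put
\[
\beta_S=(-1)^{\dim S}\,\chi_{\rm top}
\Big(S\smallsetminus\Big(Z\cup\bigcup_{E_i\text{ not resonant}}E_i\Big)\Big),
\]
where $Z$ is the strict transform of a general element of $\fa^N$. This is a
polynomial in $N$ of degree $\dim S$, with positive leading coefficient.

Let $\Sigma$ be a non-empty union of resonant strata of the same codimension.
Let $J_\Sigma\subset\Omega$ consist of the forms that, at the generic point of
each irreducible component $S$ of $\Sigma$, belong to
\[
\big(z_i^{\kappa d_i}: E_i\supset S\big)\,\Omega^n_Y,
\]
where $z_i$ is a local equation of $E_i$. Put
\[
\ell_\Sigma=\dim\Omega/J_\Sigma,\qquad w_\Sigma=\sum_{S\subset\Sigma}\beta_S .
\]
The sum runs over the resonant strata of all codimensions contained in
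$\Sigma$. Define two integers, equal to $0$ when there is no $S$ or $\Sigma$ as
required:
\begin{itemize}
\item $p(\kappa)$ is the largest codimension of a resonant stratum $S$ such
that $a_i\le\kappa d_i$ for every $E_i\supset S$;
\item $q(\kappa)$ is the largest codimension of a union $\Sigma$ such that
$\ell_\Sigma<w_\Sigma$.
\end{itemize}

\begin{theoI}\label{t1}
Let $\fa$ be a normal crossing ideal and let $j_0$ be the largest codimension
of a stratum. For all sufficiently large $N$,
\[
b_N(s)=(s+1)^{\min(j_0+1,\,n)}\prod_{0<\kappa<N}
\Big(s+\frac\kappa N\Big)^{p(\kappa)}\Big(s+1+\frac\kappa N\Big)^{q(\kappa)} .
\]
\end{theoI}

Now let $\fa$ be arbitrary. For a non-empty set $T$ of indices put
\[
\delta_T=\sum_{i\in T}(L^{n-1}\cdot E_i),\qquad
\ell_T(k)=\dim\OO/\{h:\ord_{E_i}h\ge kd_i\text{ for all }i\in T\}.
\]
The limit $\vol_T=\lim\ell_T(k)/k^n$ exists \cite[Th.~3.8]{LM}, and it is
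positive by Izumi's inequality. Let $c_\fa(\kappa)$ be the maximum of
$(\delta_T/\vol_T)^{1/n}$ over the non-empty sets $T$ of resonant indices, or
$0$ if there are none. Let $b_\fa(s)$ be the Bernstein--Sato polynomial of a
system of generators of $\fa$, in the sense of Budur, Musta\c t\u a and Saito
\cite{BMS}.

\begin{theoI}\label{t2}
Let $\fa$ be any $\fm$-primary ideal and let $\epsilon>0$. For all sufficiently
large $N$, and every rational $\kappa>0$, the following hold.
\begin{description}
\item[(i)] If $\kappa<N$, then $-\kappa/N$ is a root of $b_N$ if and only if
$b_\fa(-\kappa+i)=0$ for some $i\in\N$.
\item[(ii)] The number $-1-\kappa/N$ is a root of $b_N$ if
$\kappa<(c_\fa(\kappa)-\epsilon)N^{1-1/n}$. It is not a root if
$\kappa>(c_\fa(\kappa)+\epsilon)N^{1-1/n}$.
\end{description}
\end{theoI}

\begin{remI}\label{r1}
\begin{itemize}
\item[(a)] Let $Y\to(\C^n,0)$ be any projective modification, an isomorphism
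outside $0$, with $Y$ smooth and with simple normal crossing exceptional
divisor. If $-D_0$ is exceptional and relatively ample, then
$\Gamma(Y,\OO_Y(-kD_0))$ is a normal crossing ideal for large $k$. So every
such resolution occurs in Theorem~\ref{t1}.
\item[(b)] Unlike Yano's formula, Theorem~\ref{t1} cannot be read off one
divisor at a time. Reducible $\Sigma$ are needed; see Section~\ref{s2}.
\item[(c)] Assertion {\bf(i)} recovers from $b_N$ the largest root of $b_\fa$
in each class modulo $\Z$. A different relation between $b_\fa$ and a
hypersurface, which uses additional variables, is due to M.~Musta\c t\u a
\cite{Mus}.
\item[(d)] We give no explicit lower bound for $N$, and we make no claim for
small $N$.
\end{itemize}
\end{remI}

\begin{corI}\label{c1}
For every $\fm$-primary ideal $\fa$, the smallest root of $b_N$ is
\[
-1-\Big(\max_T\frac{\delta_T}{\vol_T}\Big)^{1/n}N^{-1/n}+o(N^{-1/n}).
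\]
\end{corI}

Section~\ref{s2} derives the corollary and two examples from the theorems.
Section~\ref{s3} constructs an algebraic model of the Gauss--Manin system over
the field of coefficients of the generic function. Section~\ref{s4} contains
the main estimate, which concerns linear forms vanishing on the Brieskorn
lattice. Theorem~\ref{t2} is proved in Section~\ref{s5} and Theorem~\ref{t1} in
Section~\ref{s6}.

\section{First consequences}\label{s2}

In this section we assume Theorems~\ref{t1} and~\ref{t2}.

\begin{proof}[Proof of Corollary \ref{c1}]
When $\kappa$ is an integer all the $E_i$ are resonant, so $c_\fa(\kappa)$
takes its largest value. Apply Theorem~\ref{t2}\,{\bf(ii)}.
\end{proof}

For $\fa=\fm$ there is one stratum, and it is resonant for integers $\kappa$.
We have $\ell_E=\binom\kappa n$ and $w_E=((N-1)^n-(-1)^n)/N$. Hence
\[
b_N(s)=(s+1)\prod_{i=n}^{N+\kappa_0}\Big(s+\frac iN\Big),
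\]
where $\kappa_0$ is the largest integer with $\binom{\kappa_0}n<w_E$.

Next let $n=3$ and $\fa=\fm\cdot(x_1^2,x_2,x_3)$. Then $Y$ is obtained by two
point blow-ups and $D=2E_1+3E_2$. For an integer $\kappa$ with $0<\kappa<N$,
the adjunction formula gives
\[
\beta_{E_1}=3N^2-5N+4,\qquad \beta_{E_2}=N^2-3N+3,\qquad
\beta_{E_1\cap E_2}=N-2 .
\]
The modules $J_\Sigma$ are monomial. Let $\Delta_1,\Delta_2\subset\Z_{>0}^3$ be
defined by $b_1+b_2+b_3\le2\kappa$ and $b_1+2b_2+2b_3\le3\kappa$ respectively.
Then $-1-\kappa/N$ is a root if and only if at least one of
\[
\#\Delta_1<3N^2-4N+2,\quad \#\Delta_2<(N-1)^2,\quad
\#(\Delta_1\cup\Delta_2)<4N^2-7N+5
\]
holds. It is a double root if and only if $\#(\Delta_1\cap\Delta_2)<N-2$.

The three displayed cardinalities are asymptotic to $\frac43\kappa^3$,
$\frac98\kappa^3$ and $\frac32\kappa^3$. So the three inequalities cease to
hold when $\kappa^3/N^2$ is near $\frac94$, $\frac89$ and $\frac83$. The last
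roots are therefore produced by $E_1\cup E_2$ and by neither divisor alone.
This proves Remark~\ref{r1}(b).

\section{An algebraic model of the Gauss--Manin system}\label{s3}

\subsection{The specialization module}

Choose polynomials $y_1,\dots,y_r\in\fa$ that span $\fa/\fa^2$ over $\C$. We
use the same letters for the variables of the graded polynomial ring
$R=\C[y]$. Then $R_k$ maps onto $\fa^k/\fa^{k+1}$ for $k\ge1$. Put
$\fa_k=\Gamma(Y,L^k)$, the integral closure of $\fa^k$. By the Brian\c
con--Skoda theorem $\fa_{k+n}\subset\fa^k$. For a normal crossing ideal,
$\fa_k=\fa^k$ when $k$ is large.

Let $\mathbf A_r=\C\langle y,\partial\rangle$ be the Weyl algebra, graded by
$\deg y_i=1=-\deg\partial_i$. Put $\DD=\DD_{\C^n,0}\otimes\mathbf A_r$ and
$\theta=\sum\partial_iy_i$. Let $\BB=\Omega[\partial_1,\dots,\partial_r]$ be
the direct image of $\Omega\simeq\OO$ by the graph of $(y_1,\dots,y_r)$. It is
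generated over $\DD$ by $dx$.

We recall from \cite[\S1, \S2.4, Th.~1]{BMS} the properties of the
Kashiwara--Malgrange filtration $V$ of $\BB$ along $y=0$. It is a good
filtration, and $\theta-\chi$ is nilpotent on $M_\chi=\Gr_V^\chi\BB$. The
intersection $V^{>\chi}\BB\cap\Omega$ is given by the multiplier ideal of
$\fa^\chi$. Finally, $b_\fa$ is the minimal polynomial of $-\theta$ on
$V^0\DD\,dx/V^1\DD\,dx$.

The graded $\DD$-module $M=\bigoplus M_\chi$ is regular holonomic and supported
on $x=0$. Its degrees lie in finitely many classes modulo $\Z$. Let $\nu$ be
the nilpotent endomorphism of $M$ equal to $\theta-\chi$ on $M_\chi$.

Each quotient $\BB/V^\chi\BB$ is the sum of the generalized eigenspaces of
$\theta$. So a form $\omega\in\Omega$ has \emph{components}
$\omega_\chi\in M_\chi$, and these generate $M$. For $k\ge0$ we have
\begin{equation}\label{e:van}
\omega_\chi=0\quad\text{if }\omega\in\fa_k\Omega\text{ and }\chi\le k .
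\end{equation}

From now on a \emph{module} is a graded subquotient of $M$. When $\kappa$ is
given we keep only the degrees in $\kappa+\Z$. By Kashiwara's equivalence,
$Q\mapsto\bar Q=Q/\sum\partial_{x_i}Q$ is an exact functor to regular holonomic
$\mathbf A_r$-modules. The degree $\kappa$ parts of the $Q[1/y_i]$ glue to a
twisted $D$-module $\widetilde Q$ on $\C^n\times\PP^{r-1}$, supported on
$\{0\}\times\PP^{r-1}$. We call $Q$ \emph{torsion} if $\widetilde Q=0$. An
element killed by all the $y_i$ is killed by $\theta$, so torsion modules
vanish in positive degrees.

\subsection{The spaces $H(Q)$}

Let $F=F_N+g$ be the generic polynomial in $y$ with terms of degrees
$N,\dots,N'-1$, where $F_N$ is its part of degree $N$. Here $N'$ is as large as
we like. Let $\K$ be the field of rational functions in the coefficients of
$F$. For a module $Q$ put
\[
H(Q)=\big(\K\otimes\bar Q[\tau^{\pm1}]\big)\Big/
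\sum_i\Big(\partial_i-\tau\frac{\partial F_N}{\partial y_i}\Big)
\big(\K\otimes\bar Q[\tau^{\pm1}]\big).
\]
This space is graded by $\deg\tau=-N$, and we identify $H(Q)_{\kappa+N}$ with
$H(Q)_\kappa$ by means of $\tau$. We write $H_\kappa=H(M)_\kappa$.

Scalars are extended to $\K$ without further mention, but modules are always
defined over $\C$. Dimensions and ranks over $\K$ agree with those obtained for
very general complex values of the coefficients.

For a quotient $Q$ of $M$ define
\[
\Phi_\kappa:\Omega\to H(Q)_\kappa,\qquad
\Phi_\kappa(\omega)=\text{the part of degree $\kappa$ of }
e^{-\tau g}\sum_\chi\omega_\chi .
\]
This is a finite sum, since $\tau g$ has only terms of positive degree. Put
$\Lambda_\kappa=\sum_i\nu^i\Phi_\kappa(\Omega)\subset H_\kappa$. It is zero for
$\kappa\le0$.

\begin{prop}\label{p:mal}
We have $\Lambda_{\kappa-N}\subset\Lambda_\kappa$. The multiplicity of
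$-\kappa/N$ as a root of $b_N(s)/(s+1)$ is the order of nilpotence of $\nu$ on
$\Lambda_\kappa/\Lambda_{\kappa-N}$.
\end{prop}

\begin{proof}
Give the coefficients very general values and let $f=F(y(x))$. The Gauss--Manin
system of $f$ is
\[
G=\Omega[\tau^{\pm1}]/(d-\tau\,df\wedge)\Omega^{n-1}[\tau^{\pm1}],
\qquad\tau=\partial_t .
\]
It is also the quotient of $\BB[\tau^{\pm1}]$ by the images of the
$\partial_{x_i}$ and of the $\partial_i-\tau\,\partial F/\partial y_i$. The
Brieskorn lattice $H''$ is the image of $\Omega$.

Let $\mathcal V^\kappa\subset G$ be the image of
$\sum_p\tau^pV^{\kappa+Np}\BB$. Multiplication by $e^{-\tau g}$ conjugates
$\partial_i-\tau\,\partial F/\partial y_i$ into
$\partial_i-\tau\,\partial F_N/\partial y_i$. It therefore gives an isomorphism
\[
G/\mathcal V^\kappa\simeq\bigoplus_{\kappa'<\kappa}H_{\kappa'} .
\]
The operator $N\partial_tt$ becomes $-N\tau\partial_\tau+N\tau F_N$. By Euler's
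identity this acts as $-N\tau\partial_\tau+\theta$, that is, as $\kappa'+\nu$
on $H_{\kappa'}$.

We claim that $\mathcal V$ and the $V$-filtration of $G$ are cofinal. On one
side, $\mathcal V^{Nk}$ contains the lattice $t^kH''$. On the other side,
$V\BB$ is good, so eliminating the $\partial_i$ gives
\[
\mathcal V^\kappa\subset\sum_p\tau^p\,[\fa^{\lfloor\kappa\rfloor-C+Np}\Omega],
\]
where negative powers of $\fa$ mean $\OO$. It remains to see that
$\tau^p[\fa^{Np}\Omega]\subset V^{>0}G$ for $p\ge0$. For $h_i\in\fa^N$, the
class $\tau^p[h_1\cdots h_p\omega]$ is, up to sign, an iterated Gauss--Manin
derivative of $[\omega]\in V^{>0}G$ in the family $f+\sum\lambda_ih_i$. This
family is $\mu$-constant near $\lambda=0$, so these derivatives preserve $V$
\cite{Var}. The claim follows.

Thus $H_\kappa=\Gr_V^{\kappa/N}G$, and the $\Phi_\kappa(\omega)$ are the terms
of the asymptotic expansion of $[\omega]$. The $\Lambda_\kappa$ are then the
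homogeneous parts of the saturation $\widetilde H=\sum_i(\partial_tt)^iH''$. By
Malgrange's theorem \cite{Mal}, $b_f(s)/(s+1)$ is the minimal polynomial of
$-\partial_tt$ on $\widetilde H/t\widetilde H$. Since
$t\widetilde H=\tau^{-1}\widetilde H$, this proves the proposition.
\end{proof}

\begin{prop}\label{p:dim}
The functor $Q\mapsto H(Q)_\kappa$ is exact. For $\kappa\notin N\Z$, the
dimension of $H(Q)_\kappa$ is the Euler characteristic of the twisted perverse
sheaf $\DR\widetilde Q$ on $\PP^{r-1}\smallsetminus\{F_N=0\}$. For
$\kappa\in N\Z$ it differs from this number by a constant. In particular, if
the cycle of $\widetilde Q$ has dimension $e\ge1$ and degree $\delta$, then
$\dim H(Q)_\kappa=\delta N^e+O(N^{e-1})$.
\end{prop}

Here the cycle of $\widetilde Q$ consists of the components of largest
dimension of its support, counted with their generic ranks.

\begin{proof}
Take $F_N$ general. Setting $\tau=1$ identifies
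$\bigoplus_{i=0}^{N-1}H(Q)_{\kappa+i}$ with the top de Rham cohomology of
$\bar Q\otimes e^{-F_N}$ on $\C^r$. Since $\bar Q$ is regular, this de Rham
complex computes the cohomology of $\C^r$ relative to a distant fibre of $F_N$,
with coefficients in $\DR\bar Q$ \cite{Sab}. By homogeneity, that is the stalk
at $0$ of the vanishing cycles of $\DR\bar Q$ along $F_N$.

The projective hypersurface $F_N=0$ is smooth and transverse to a Whitney
stratification adapted to all composition factors of $M$. So the vanishing
cycles form a perverse sheaf supported at the origin. The cohomology is
therefore concentrated in one degree, which gives exactness.

The summand $H(Q)_\kappa$ is the generalized eigenspace of the monodromy for
$e^{-2\pi i\kappa/N}$. The fibre $F_N=1$ is a cyclic cover of degree $N$ of
$\PP^{r-1}\smallsetminus\{F_N=0\}$. The direct image of the restriction of
$\DR\bar Q$ splits into $N$ eigensheaves, each locally isomorphic to
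$\DR\widetilde Q$ up to shift. The stalk of $\DR\bar Q$ at $0$ contributes only
to the eigenvalue $1$. This gives the dimension.

Finally, if $W\subset\PP^{r-1}$ is irreducible and locally closed of dimension
$e$, then $\chi_{\rm top}(W\smallsetminus\{F_N=0\})$ is a polynomial in $N$
with leading term $(-1)^e\deg(\overline W)N^e$.
\end{proof}

\begin{prop}\label{p:gen}
Let $Q$ be a module with $\nu Q=0$. Suppose that it is generated by a finitely
generated graded $\OO\otimes R$-submodule $Q^0$ lying in positive degrees. Then
$Q^0_\kappa$ spans $H(Q)_\kappa$ for $\kappa\ge CN$.
\end{prop}

\begin{proof}
The image of $Q^0$ in $\bar Q$ is generated over $R$ by finitely many
homogeneous elements $\eta$, and these generate $\bar Q$. Eliminating the
$\partial_i$ shows that the spaces $\tau^pR\eta$ span $H(Q)$.

The characteristic variety of $\mathbf A_r\eta$ has dimension at most $r$. It
is defined by the symbols $\sigma_l(y,\xi)$ of finitely many homogeneous
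operators $P_l$ killing $\eta$, and these symbols are bihomogeneous. For
$y\ne0$ the map $F_N\mapsto dF_N(y)$ is surjective. Hence the forms
$\sigma_l(y,dF_N(y))$ have only finitely many common zeros outside the origin.
By homogeneity they have none. Their degrees are $O(N)$, so the ideal they
generate contains $R_k$ for $k\ge CN$.

For $u\in R$, the relation $uP_l\eta=0$ shows that the class of
$\tau^pu\,\sigma_l(y,dF_N)\eta$ lies in the span of the $\tau^{p'}R\eta$ with
$p'<p$. So in degree $\kappa\ge CN$ all positive powers of $\tau$ can be
eliminated. The negative powers are eliminated by the relation
$\tau F_N\eta'\equiv(\chi/N)\eta'$, valid for $\eta'\in R\eta$ of degree
$\chi>0$.
\end{proof}

Represent $h\in\fa^N$, modulo $\fa^{N'}$, by a polynomial in $y$ with terms of
degrees $N,\dots,N'-1$. Let $\partial_h$ be the derivation of $\K$ that sends
$F$ to this polynomial, and let $h_N$ be its part of degree $N$. The operator
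$\nabla_h=\partial_h-\tau h_N$ commutes with the relations defining $H(Q)$, and
\begin{equation}\label{e:nabla}
\nabla_h\Phi_\kappa(\omega)=\Phi_\kappa(\partial_h\omega)-\Phi_{\kappa+N}(h\omega).
\end{equation}
By \eqref{e:van}, the error in $\fa^{N'}$ plays no role when $N'$ is large.

If $\gamma$ is a $\K$-linear form on $H(Q)_\kappa$, then so is
$\gamma_h=\partial_h\circ\gamma-\gamma\circ\nabla_h$. We have
\begin{equation}\label{e:gamma}
\gamma_h\Phi_\kappa(\omega)=\partial_h\big(\gamma\Phi_\kappa(\omega)\big)
-\gamma\Phi_\kappa(\partial_h\omega)+\gamma\Phi_{\kappa+N}(h\omega).
\end{equation}

\subsection{Description on the blow-up}\label{ss:local}

For $j\ge1$ put $Q_j=\nu^{j-1}M/\nu^jM$. We regard it as a quotient of $M$ by
means of $\nu^{j-1}$.

A meromorphic $n$-form $\omega$ on $Y$ has a \emph{$\kappa$-pole} along $E_i$
if $E_i$ is resonant and $\ord_{E_i}\omega<\kappa d_i$. The order of the pole
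is the difference of these two numbers. On the open set where $Y$ is smooth and
$E$ has simple normal crossings, let $W_j\subset\Omega_Y^n(*E)$ be the sum of
the subsheaves of forms having $\kappa$-poles along at most $j$ components.

\begin{lem}\label{l:local}
Over an open subset of $\PP^{r-1}$ whose inverse image in $E$ lies in the
normal crossing locus, $\widetilde M$ is the direct image, by the finite map
$Y\to\C^n\times\PP^{r-1}$, of a twisted $D$-module whose underlying
$\OO_Y[\nu]$-module is
\[
\bigoplus_{i\ge0}\nu^i\,\big(\Omega^n_Y(*E)/W_i\big).
\]
The component $\omega_\kappa$ is the class of $\omega$. Thus $Q_j$ corresponds
to $\QQ_j=\Omega_Y^n(*E)/W_{j-1}$.
\end{lem}

\begin{proof}
On the chart $y_1\neq0$ use the coordinates $\varepsilon=y_1$ and $y_i/y_1$.
Then $\BB[1/y_1]$ is the direct image of $\Omega_Y^n(*E)[s]\varepsilon^s$, with
$s=-\theta$. The localized filtration is the $V$-filtration along
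$\varepsilon=0$; compare \cite[\S1.3]{BMS}. Finite direct images are exact and
compatible with $V$. So we must localize at $s=-\kappa$ the quotient of
$\Omega_Y^n(*E)[s]\varepsilon^s$ by the $D_Y[s]$-submodule generated by
$\Omega^n_Y\varepsilon^{s+l}$, for $l\gg0$.

Take local coordinates with $\varepsilon=\prod z_i^{d_i}$. The derivation
$\partial/\partial z_i$ lowers the exponent $b_i$ of a monomial
$z^b\varepsilon^sdz$ by one and multiplies it by $b_i+d_is$. This factor is a
unit at $s=-\kappa$ unless $b_i=\kappa d_i$. In that case a $\kappa$-pole is
created, and the factor is $-d_i\nu$. The localized submodule is therefore
generated over $\OO_Y[\nu]$ by the $\nu^iW_i$.
\end{proof}

Suppose now that $\fa$ is a normal crossing ideal. Then the finite map is a
closed embedding, and modules up to torsion are twisted $D$-modules on $Y$. For
$\kappa\notin N\Z$, Proposition~\ref{p:dim} shows that $H(Q)_\kappa$ depends
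only on the sheaf, so we also apply $H(\cdot)_\kappa$ to sheaves. The monomial
calculation above gives the following facts.

We have $W_j/W_{j-1}=\bigoplus_S\MM_S$, where $S$ runs over the resonant strata
of codimension $j$. The sheaf $\MM_S$ is the direct image of a twisted
connection of rank one on $S$. This connection has poles, with non-integral
residues, exactly along the non-resonant components. Hence $\MM_S$ is simple,
and $\dim H(\MM_S)_\kappa=\beta_S$ for $\kappa\notin N\Z$.

The submodules of $\Omega^n_Y(*E)$ containing $W_0$ are locally spanned by
monomials. Through their composition factors, they correspond to the sets of
resonant strata that are closed under passing to larger strata.

Let $\Sigma$ be a union of resonant strata of codimension $j$. Let $\QQ_\Sigma$
be the image of $\QQ_j$ in the sum of its stalks at the generic points of
$\Sigma$. Its composition factors are the $\MM_S$ with $S\subset\Sigma$. For
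$\kappa\notin N\Z$ it follows that
\begin{equation}\label{e:hall}
\dim H(\QQ_\Sigma)_\kappa=w_\Sigma,\qquad
\Phi_\kappa(J_\Sigma)=0\ \text{ in }H(\QQ_\Sigma)_\kappa .
\end{equation}
If $\Sigma$ contains all resonant strata of codimension $j$, then
$\QQ_\Sigma=\QQ_j$.

\section{Linear forms vanishing on the Brieskorn lattice}\label{s4}

\subsection{Blocks}

From now on we write $\kappa=\chi_0+k$, with $0<\chi_0\le1$ and $k\in\N$. Only
finitely many $\chi_0$ matter, and we fix one.

A \emph{block} consists of a module $P$, a closed set $S\subset E$ of dimension
$e=n-j$, Cartier divisors $B_1,\dots,B_j$, and an invertible sheaf $\FF$ of
meromorphic forms. There are two types.
\begin{description}
\item[I] The ideal is arbitrary. We take $P=Q_1$, $S=E$, $j=1$, $B_1=D$ and
$\FF=\OO_Y\,dx$.
\item[II] The ideal has normal crossings and $\kappa\notin N\Z$. We take a
resonant stratum $S$, the components $B_i$ containing it, and $P=\MM_S$. The
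sheaf $\FF$ consists of the forms with at most simple $\chi_0$-poles along the
$B_i$, and of order at least $\chi_0d_l$ along every other $E_l$.
\end{description}

For $t\in\N^j$ write $tB=\sum t_iB_i$. An integer $t$ stands for
$(t,\dots,t)$. Let $S_t$ be the subscheme supported on $S$ and defined by the
equations of the divisors $(t_i+1)B_i$. Put
\[
X(k,t)=\Gamma\big(S_t,\FF(tB)\otimes L^k\big).
\]
These spaces increase with $t$. A section of $L^{k'}(-bB)$ maps $X(k,t)$ to
$X(k+k',t-b)$, which is read as zero unless $b\le t$ componentwise.

We use Fujita's vanishing theorem in its relative form \cite[Th.~1.5]{Kee}.
Given a coherent sheaf, its twist by $L^k(tB)$ has no higher cohomology
whenever $k\ge C$ and $|t_i|\le k/C$. In this range $L^k(tB)$ is also globally
generated. For $t\in\N^j$ we call such a pair $(k,t)$ \emph{admissible}.

For an admissible pair, the elements of $X(k,t)$ are represented by forms in
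$\Omega$. In type I this is because $X(k,t)=\fa_{k-t}\Omega/\fa_{k+1}\Omega$.

In type II, intersect $\FF(tB)\otimes L^k$ with any submodule of
$\Omega^n_Y(*E)$ containing $W_0$. The result is a successive extension of
sheaves $\FF(t'B)\otimes L^k$, with $-1\le t'_i\le t_i$, restricted to strata
or to $Y$. It has no $H^1$. So an element of $X(k,t)$ lifts to a global form
lying in the smallest submodule that has $\MM_S$ as a factor. This form belongs
to $\Omega$ by Hartogs' theorem.

In both types we obtain maps $\Phi_\kappa:X(k,t)\to H(P)_\kappa$ satisfying
\eqref{e:nabla} and \eqref{e:gamma}. If $P$ is a submodule of a quotient $Q$ of
some $Q_i$, then
\begin{equation}\label{e:lift}
\Phi_\kappa X(k,t)\subset\Phi_\kappa(\Omega)\quad\text{in }H(Q)_\kappa .
\end{equation}

Choose $u_0,\dots,u_e\in R_1$ without common zero on $S$, as sections of $L$,
and put $U=\C[u_0,\dots,u_e]$. For fixed $c$, the graded $U$-module
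$X_c=\bigoplus_kX(k,c)$ is finitely generated. When $\Phi_{\kappa+N}$ is
applied to a graded module, we mean its part of degree $k+N$.

Formula \eqref{e:gamma} has two consequences.
\begin{description}
\item[(A)] If $\gamma\Phi_\kappa$ vanishes on a space defined over $\C$, then
$\gamma_h\Phi_\kappa(\omega)=\gamma\Phi_{\kappa+N}(h\omega)$ on that space.
\item[(B)] Let $X'\subset X_c$ be a graded submodule defined over $\C$, and let
$\mathfrak b\subset\K\otimes U$ be a homogeneous ideal. Suppose that
$\gamma\Phi_{\kappa+N}(\mathfrak bX')=0$, and that $h$, as a section of $L^N$,
kills $X_c$. Then $\gamma_h\Phi_{\kappa+N}(\mathfrak b^2X')=0$.
\end{description}
For {\bf(B)} one uses $\partial_h(\mathfrak b^2)\subset\mathfrak b$.

\subsection{Two lemmas of commutative algebra}

\begin{lem}\label{l:mac}
Let $I\subset\K\otimes U_m$ be a subspace of codimension $\rho$, with $m\ge1$.
For $l\ge m$, the codimension of $IU_{l-m}$ is at most $C\rho\,(l/m)^e$. If
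$I\ne0$ and $l\ge2m+e+1$, the codimension of $I^2U_{l-2m}$ is at most
$C\rho\,(l/m)^{e-1}$.
\end{lem}

\begin{proof}
The cases $I=0$ and $\rho=0$ are clear, so exclude them. The Macaulay
representation of $\rho$ reads
\[
\rho=\sum_{i=m'}^m\binom{c_i+i}{c_i},\qquad
e-1\ge c_m\ge\dots\ge c_{m'}\ge0,\quad m'\ge1 .
\]
By Macaulay's theorem \cite[Th.~4.2.10]{BH}, the codimension of $IU_{l-m}$ is
at most $\sum_i\binom{c_i+i+l-m}{c_i}$. The terms of this sum do not decrease
with $i$, so those with $i\ge m/2$ make up at least half of it. Each of them is
at most $(2l/m)^{e-1}$ times the corresponding term of $\rho$. The codimension
is therefore at most $2\rho\,(2l/m)^{e-1}$.

Write a monomial of degree $l\ge2m+e+1$ as $u^{2b}u^{b'}$, with
$b'\in\{0,1\}^{e+1}$. Then $m\le|b|\le l/2$. If $u^b$ is in the initial ideal
of $(I)$, the monomial is in the initial ideal of $(I)^2$. The second bound
follows from the one just obtained.
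\end{proof}

\begin{lem}\label{l:fit}
Fix a finitely generated graded $U$-module $X$. Suppose that boundedly many
homogeneous elements of $\K\otimes X$, of degree at most $l\ge1$, generate a
submodule with $U$-torsion quotient. Then this quotient is killed by a non-zero
form $v\in\K\otimes U$ of degree at most $Cl$.
\end{lem}

\begin{proof}
The quotient has a graded presentation matrix of bounded size, with entries of
degree $O(l)$. Take a non-zero maximal minor.
\end{proof}

We also note that, for $e\ge1$ and a non-zero form $v$, the codimension of $vX$
in $X$ in degree $l$ is $O(l^{e-1}\deg v)$.

\subsection{The main estimate}

A linear form $\gamma$ that kills many forms has many independent derivatives
$\gamma_h$, by {\bf(A)}. On the other hand {\bf(B)} confines these derivatives
to a small space. The next proposition compares the two counts.

\begin{prop}\label{p:core}
Fix a block, an integer $c\ge0$ and a constant $C_0$. There is $C$ with the
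following property. Let $N\ge C$ and $C\le k\le C_0N$, put $k^*=\min(k,N)$, and
let $t\le k^*/C$ be an integer. Suppose that
\[
\Phi_{\kappa+N}X(k+N,c)=H(P)_\kappa,
\]
and that a linear form $\gamma\ne0$ on $H(P)_\kappa$ vanishes on
$\Phi_\kappa X(k,t)$. Then
\[
t^j\le C(N/k^*)^e .
\]
If moreover $e\ge1$ and $\gamma\Phi_{\kappa+N}(vX_c)=0$ for a non-zero form
$v\in\K\otimes U$ of degree at most $C_0k^*$, then $t^j\le C(N/k^*)^{e-1}$.
\end{prop}

\begin{proof}
Put $c'=c+n$. We may assume $t\ge c+c'$. Choose finitely many
$\eta_i\in X(k_1,c)$, with $(k_1,c)$ admissible, that generate $X_c$ in degrees
at least $k_1$. Lift them to sections of $\FF(cB)\otimes L^{k_1}$ on $Y$. Put
$l=k+N-k_1$ and $m=\lfloor k^*/4\rfloor$. Let
\[
I_i=\{u\in\K\otimes U_m:\ \gamma\Phi_{\kappa+N}(u\,U_{l-m}\eta_i)=0\},
\]
and let $\rho$ be the largest codimension of the $I_i$. Since $\gamma\ne0$, the
surjectivity hypothesis gives $\rho\ge1$.

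Consider the multi-indices $b$ whose entries are positive multiples of $c'$ and
satisfy $b_i+c\le t$. There are at least $t^j/C$ of them. For each one put
$Z_b=\Gamma(Y,L^N(-bB))$. This space lies in $\fa^N$ and kills $X_c$. Let
$\mathcal T$ be the span of all $\gamma_h$ with $h$ in some $Z_b$.

\smallskip\emph{Lower bound.}
Put $k'=k-k_1-m$. We claim that there are boundedly many sections $s_a$ of
$L^{k'}(bB)$ such that
\begin{equation}\label{e:koszul}
\sum_as_aZ_b=\Gamma(Y,L^{N+k'}).
\end{equation}
Write $L^{k'}(bB)$ as a product of boundedly many globally generated line
bundles. Take the first of the form $L^{k''}(bB)$ and the others of the form
$L^{k''}$, always with $k''\le N/2n$. Each factor $\mathcal G$ has $n$ sections
without common zero, because $\dim E=n-1$. Let $\mathcal G'$ be the product of
$L^N(-bB)$ and the preceding factors. Fujita's theorem gives
$H^i(\mathcal G'\otimes\mathcal G^{-i})=0$ for $1\le i<n$. By the Koszul
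complex, the $n$ sections multiply $\Gamma(\mathcal G')$ onto
$\Gamma(\mathcal G'\otimes\mathcal G)$. Taking products proves the claim.

By {\bf(A)}, for $h\in Z_b$ and $\omega\in X(k,b'+c)$ we have
\[
\gamma_h\Phi_\kappa(\omega)=\gamma\Phi_{\kappa+N}(h\omega).
\]
As $b$ and $b'$ range over our multi-indices, this pairing vanishes unless
$b\le b'$. It is thus block triangular.

The diagonal block of index $b$ contains the columns $s_au\eta_i$, for
$u\in U_m$. Since $N+k'=l-m$, equation \eqref{e:koszul} shows that if these
columns vanish for all $a$, then $u\in I_i$. So each diagonal block has rank at
least $\rho/C$, and
\[
\dim\mathcal T\ge t^j\rho/C .
\]

\smallskip\emph{Upper bound.}
By the surjectivity hypothesis, an element of $\mathcal T$ is determined by its
values on the spaces $\Phi_{\kappa+N}(U_l\eta_i)$. By {\bf(B)} it vanishes on
$\Phi_{\kappa+N}(I_i^2U_{l-2m}\eta_i)$.

An index with $I_i\ne0$ contributes at most $C\rho(N/k^*)^{e-1}$ to
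$\dim\mathcal T$, by Lemma~\ref{l:mac}. If $I_i=0$, then
$\rho=\dim U_m\ge (k^*)^e/C$, and the contribution is at most
$\dim U_l\le C\rho(N/k^*)^e$. When $v$ exists, {\bf(B)} improves this last
bound to
\[
\dim(U/v^2)_l\le Ck^*N^{e-1}\le C\rho\,(N/k^*)^{e-1}.
\]
Compare with the lower bound and divide by $\rho$.
\end{proof}

\begin{cor}\label{c:core}
There is an integer $c$ such that the following hold for every block and all
large $N$.
\begin{itemize}
\item[(a)] For $k\ge N$ we have $\Phi_\kappa X(k,c)=H(P)_\kappa$.
\item[(b)] Let $k<N$, and let $\gamma\ne0$ be a linear form on $H(P)_\kappa$
that vanishes on $\Phi_\kappa X(k,t)$ for all admissible $(k,t)$. Then
$\kappa^n\le CN^e$.
\item[(c)] In {\rm(b)}, suppose that $e\ge1$ and
$\gamma\Phi_{\kappa+N}(vX_c)=0$ for a non-zero form $v$ of degree $O(\kappa)$.
Then $\kappa^{n-1}\le CN^{e-1}$.
\end{itemize}
\end{cor}

\begin{proof}
In type I, $P$ is generated by the components $\omega_\chi$ with $\chi$
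bounded. In type II it is generated, up to torsion, by the components of degree
$\chi_0+k_1$ of the elements of $X(k_1,0)$, for a fixed large $k_1$. Apply
Proposition~\ref{p:gen}. It shows that
\begin{equation}\label{e:high}
\Phi_\kappa X(k,c_0)=H(P)_\kappa\quad\text{for }k\ge p_0N
\end{equation}
when $g=0$. Here $p_0$ and $c_0$ are constants, and $c_0=0$ in type II. The
space $H(P)_\kappa$ does not depend on $g$, and $\Phi_\kappa$ is polynomial in
$g$. So \eqref{e:high} also holds for generic $g$.

Suppose that surjectivity holds with a constant $c_1$ for $k\ge(p+1)N$, where
$p\ge1$. For $pN\le k<(p+1)N$ we have $k^*=N$. Proposition~\ref{p:core} then
shows that $\Phi_\kappa X(k,t)=H(P)_\kappa$ for a large enough constant $t$.
After at most $p_0$ such steps we obtain (a).

Assertions (b) and (c) are trivial for bounded $k$. Otherwise apply
Proposition~\ref{p:core} with $t=\lfloor k/C\rfloor$, and use $j+e=n$.
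\end{proof}

\subsection{Complements for blocks of type II}

\begin{lem}\label{l:socle}
For a block of type II, $0<\kappa<N$ and $N$ large, the dimension of
$\Phi_{\kappa+N}X(k+N,0)$ is at least $N^e/C$.
\end{lem}

\begin{proof}
Let $\rho$ be this dimension. Put $H^{(0)}=0$ and
\[
H^{(p)}=\sum_{1\le p'\le p}\Phi_{\kappa+p'N}X(k+p'N,0).
\]
By \eqref{e:nabla}, $\nabla_hH^{(p-1)}\subset H^{(p)}$ for $h\in U_N$. Take
generators $\eta_i\in X(k_1,0)$ as before. Let $I_i$ be the kernel of
$u\mapsto\Phi_{\kappa+N}(u\eta_i)$ on $\K\otimes U_{k+N-k_1}$. Its codimension
is at most $\rho$. Induction on $p$, using \eqref{e:nabla}, gives
\[
\Phi_{\kappa+pN}\big(U_{(p-1)N}I_i\eta_i\big)\subset H^{(p-1)} .
\]
By Lemma~\ref{l:mac}, $\dim H^{(p)}/H^{(p-1)}\le C\rho$ for $p\le p_0$. Now
\eqref{e:high} yields $\beta_S\le C\rho$.
\end{proof}

Let $S$ be a resonant stratum of codimension $j$. Number the components
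containing it $E_1,\dots,E_j$. Order $\N^j$ by total degree and then
lexicographically. The monomials $\prod z_i^{\kappa d_i-1-b_i}$, taken in the
order of the $b$, filter $\Omega_Y^n/(z_i^{\kappa d_i})$ along $S$. The
successive quotients are line bundles on $S$. If $\omega\in\K\otimes\Omega$ is
not in $J_S$, we call the largest $b$ that occurs in $\omega$ its
\emph{exponent} at $S$.

\begin{lem}\label{l:exp}
Fix an integer $c\ge0$ and let $\kappa\le N/C$.
\begin{itemize}
\item[(a)] Suppose that all entries of the exponent of $\omega$ are at least
$jc$. Then there is a non-zero form $v$ of degree $O(\kappa)$ such that
$\Phi_{\kappa+N}(vX_c)\subset\Phi_{\kappa+N}(\fa^N\omega)$ in
$H(\QQ_j)_\kappa$.
\item[(b)] Let $I\subset\K\otimes\Omega$ be a subspace in which every exponent
has an entry less than $c$. Then its image in $\Omega/J_S$ has dimension
$O(\kappa^{n-1})$.
\end{itemize}
\end{lem}

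\begin{proof}
(a) Choose sections $\zeta_1,\dots,\zeta_j,w$ of a fixed power of $L$ as
follows. At the generic point of $S$, the section $\zeta_i$ is a local equation
of $E_i$ and $w$ is a unit. Moreover $w$ vanishes on the other $E_l$ and on the
other components of $E_1\cap\dots\cap E_j$.

Let $b$ be the exponent of $\omega$ and put $l=\lceil\kappa\sum_i d_i\rceil$,
the sum being over all components of $E$. For $|b'|\le jc$, consider the form
$\zeta^{b-b'}w^l\omega$. Its class in $\QQ_j$ is an element of $X_{jc}$ of
degree $O(\kappa)$, with exponent $b'$. At the generic point of $S$ these
elements generate the subsheaf of sections with exponents of total degree at
most $jc$. That subsheaf contains the one defining $X_c$.

The Rees algebra $\bigoplus\fa_k$ acts on $X_{jc}$ through a finite
$U$-algebra. Multiply our elements by a fixed set of $U$-module generators of
this algebra and apply Lemma~\ref{l:fit}.

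(b) There are $O(\kappa^{j-1})$ possible exponents. For each of them the
leading coefficient is a section of a line bundle on $S$. This bundle is a
product of $O(\kappa)$ factors from a fixed finite list, so it has
$O(\kappa^{n-j})$ independent sections.
\end{proof}

\section{Proof of Theorem \ref{t2}}\label{s5}

Let $N$ be large, and let $c$ be as in Corollary~\ref{c:core}. By Nakayama's
lemma, $\Lambda_\kappa=H_\kappa$ if and only if
$\Phi_\kappa:\Omega\to H(Q_1)_\kappa$ is surjective. By
Corollary~\ref{c:core} for the block of type I, this holds for all
$\kappa\ge CN^{1-1/n}$. Proposition~\ref{p:mal} now gives the following.

\begin{lem}\label{l:red}
The roots of $b_N$ lie in $(-2,0)$. For $0<\kappa\le N$, the multiplicities of
$-\kappa/N$ and of $-1-\kappa/N$ in $b_N(s)/(s+1)$ are the orders of nilpotence
of $\nu$ on $\Lambda_\kappa$ and on $H_\kappa/\Lambda_\kappa$ respectively.
\end{lem}

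\subsection{The assertion {\bf(i)}}

\begin{lem}\label{l:small}
For $0<\kappa<N$ and $i\in\N$, we have $\nu^i\Lambda_\kappa=0$ if and only if
$\nu^i(dx)_\chi=0$ for all $\chi\in\kappa-\N$.
\end{lem}

\begin{proof}
The condition is sufficient, because taking components is $\OO$-linear.
Conversely, suppose that $\nu^i\Phi_\kappa(\Omega)=0$. Differentiating with
\eqref{e:nabla} gives $\nu^i\Phi_{\kappa+pN}(R_{pN}\Omega)=0$ for all $p\ge0$.

Set $g=0$ in these identities. They then say that
$\tau^pR_{\kappa-\chi+pN}\,\nu^i\omega_\chi$ vanishes in $H_\kappa$, for all
$\omega$, all $p\ge0$ and all $\chi\in\kappa-\N$. These elements span
$H(P)_\kappa$, where $P$ is the module generated by the $\nu^i\omega_\chi$.
(Negative $p$ do not occur, since $\kappa<N$.) By Proposition~\ref{p:dim}, $P$
is torsion. So its generators, which have positive degrees, are zero.
\end{proof}

Thus $-\kappa/N$ is a root if and only if $(dx)_\chi\ne0$ for some
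$\chi\in\kappa-\N$. The generalized $\chi$-eigenspace of $\theta$ on
$V^0\DD\,dx/V^1\DD\,dx$ is
\[
\sum_{i\ge0}\DD_i\,(dx)_{\chi-i}\Big/\sum_{i\ge1}\DD_i\,(dx)_{\chi-i},
\]
where $\DD_i$ is the part of degree $i$ of $\DD$. So in each class modulo $\Z$,
the least $\chi$ with $(dx)_\chi\ne0$ is the least root of $b_\fa(-s)$, and one
exists if and only if the other does. This proves {\bf(i)}.

\subsection{The assertion {\bf(ii)}}

Lemma~\ref{l:local} applies at the generic points of the image of $E$ in
$\PP^{r-1}$. There $\widetilde Q_1$ is a direct sum indexed by the resonant
$E_i$. The summand of index $i$ contributes $(L^{n-1}\cdot E_i)$ to the degree
of its cycle.

Suppose that $\kappa<(c_\fa(\kappa)-\epsilon)N^{1-1/n}$, and let $T$ realize
the maximum defining $c_\fa(\kappa)$. Let $Q$ be the image of $Q_1$ in the sum
of the generic summands indexed by $T$. Then
$\dim H(Q)_\kappa=\delta_TN^{n-1}+O(N^{n-2})$. The rank of
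$\Phi_\kappa:\Omega\to H(Q)_\kappa$ is at most $\ell_T(k+1)$, which is smaller.
So $\Lambda_\kappa\ne H_\kappa$, and $-1-\kappa/N$ is a root.

Now let $\kappa>(c_\fa(\kappa)+\epsilon)N^{1-1/n}$. Suppose that a linear form
$\gamma\ne0$ on $H(Q_1)_\kappa$ vanishes on $\Phi_\kappa(\Omega)$. Then
\begin{equation}\label{e:size}
\epsilon N^{1-1/n}\le\kappa\le CN^{1-1/n}.
\end{equation}
Put $c'=c+n$ and
\[
I=\{\omega\in\K\otimes\Omega:\ \gamma\Phi_{\kappa+N}(\fa_{N+c'}\omega)=0\}.
\]
Let $T$ be the set of resonant indices $i$ such that
$\ord_{E_i}(\omega/dx)\ge(k-c-c')d_i$ for all $\omega\in I$. For the block of
type I, let $X^i\subset X_c$ consist of the sections that vanish at the generic
points of all components other than $E_i$. The quotient $X_c/\sum X^i$ is a
torsion $U$-module.

\smallskip\noindent{\bf Claim.}
\emph{For $i\notin T$ there is a non-zero form $v_i$ of degree $O(\kappa)$ with
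$\gamma\Phi_{\kappa+N}(v_iX^i)=0$.}
\smallskip

Suppose first that $E_i$ is not resonant. The components of the elements of
$X^i$ lie in a finitely generated $R$-submodule of $Q_1$. They vanish at the
generic points of the image of $E$. So a fixed non-zero form in $U$ kills them.

Suppose next that $E_i$ is resonant. There is $\omega\in I$ such that
$b=(k-c)d_i-\ord_{E_i}(\omega/dx)$ exceeds $c'd_i$. Choose sections $\zeta,w$
of a fixed power of $L$. We require that $\zeta$ vanish to order one along
$E_i$, and that $w$ vanish on every other component but not on $E_i$. For
suitable $l=O(\kappa)$, the section $\zeta^bw^l$ of $L^{k'}$, where
$k'=O(\kappa)$, lies in $\fa_{k'+c'}$. Moreover $\xi=\zeta^bw^l\omega$ defines
an element of $X^i$ of degree $k+k'$, which generates the sheaf of $X_c$ at the
generic point of $E_i$. Since $\omega\in I$, we have
$\gamma\Phi_{\kappa+N}(\fa_{N-k'}\xi)=0$. Lemma~\ref{l:fit}, applied as in the
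proof of Lemma~\ref{l:exp}, gives $v_i$. The claim is proved.

If $T$ is empty, then $\gamma\Phi_{\kappa+N}(vX_c)=0$ for a non-zero form $v$
of degree $O(\kappa)$. Corollary~\ref{c:core}(c) gives
$\kappa^{n-1}\le CN^{n-2}$. This contradicts \eqref{e:size}.

If $T$ is not empty, let $\mathcal T$ be the span of the $\gamma_h$ with
$h\in\fa_{N+c'}$. By {\bf(A)},
\[
\dim\mathcal T\ge\dim\Omega/I\ge\ell_T(k-c-c')=(\vol_T+o(1))\kappa^n .
\]
By {\bf(B)}, $\mathcal T$ vanishes on $\Phi_{\kappa+N}(v_i^2X^i)$ for
$i\notin T$. The submodule $\sum_{i\in T}X^i+\sum_{i\notin T}v_i^2X^i$ has
codimension $O(\kappa N^{n-2})$ in $X(k+N,c)$, and $X(k+N,c)$ maps onto
$H(Q_1)_\kappa$. Finally, for $i\in T$ the images of the $X^i$ lie in
$H(P)_\kappa$, where $P$ is generated by their components. Only the generic
summands indexed by $T$ occur in $P$. Therefore
\[
\dim\mathcal T\le\delta_TN^{n-1}+O(\kappa N^{n-2})=(\delta_T+o(1))N^{n-1}.
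\]
The two bounds contradict the assumption on $\kappa$. So
$\Lambda_\kappa=H_\kappa$, and Theorem~\ref{t2} is proved. \qed

\section{Proof of Theorem \ref{t1}}\label{s6}

Here $\fa$ is a normal crossing ideal and $N$ is large. We use
Lemma~\ref{l:red} throughout.

\subsection{The roots in $[-1,0)$}

Let $0<\kappa<N$. By Lemmas~\ref{l:small} and~\ref{l:local},
$\nu^i\Lambda_\kappa=0$ if and only if $dx\in W_i$. The form $dx$ is locally a
monomial, and it has a $\kappa$-pole along a resonant $E_l$ exactly when
$a_l\le\kappa d_l$. So $-\kappa/N$ has multiplicity $p(\kappa)$.

For $\kappa=N$ we have $\Lambda_N=H_N$, and all strata are resonant. The module
$\nu^{j_0}M$ is torsion and generated in positive degrees, so it is zero. For
$i<\min(j_0,n-1)$, the module $\nu^iM$ has a composition factor $\MM_S$ with
$\dim S\ge1$. Hence $\nu^iH_N\ne0$ by Proposition~\ref{p:dim}. Lastly
$\nu^{n-1}H_N=0$, because the Jordan blocks of the monodromy for the eigenvalue
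$1$ have size at most $n-1$ \cite{Ste}. So $-1$ has multiplicity
$1+\min(j_0,n-1)$ in $b_N$.

\subsection{The surjectivity criterion}

\begin{prop}\label{p:hall}
Let $0<\kappa<N$. The map $\Phi_\kappa:\Omega\to H(\QQ_j)_\kappa$ is surjective
if and only if $\ell_\Sigma\ge w_\Sigma$ for every union $\Sigma$ of resonant
strata of codimension $j$. If it is not surjective, then
$\kappa^n\le CN^{n-j}$.
\end{prop}

\begin{proof}
The inequalities are necessary by \eqref{e:hall}. Put $e=n-j$, and let
$\gamma\ne0$ be a linear form on $H(\QQ_j)_\kappa$ that vanishes on
$\Phi_\kappa(\Omega)$.

Let $\QQ$ be the quotient of $\QQ_j$ by the largest submodule $\mathcal P$ with
$\gamma(H(\mathcal P)_\kappa)=0$. Then $\gamma$ is a linear form on
$H(\QQ)_\kappa$, and it is non-zero on $H(\MM_S)_\kappa$ for every simple
submodule $\MM_S\subset\QQ$. By \eqref{e:lift} and Corollary~\ref{c:core}(b),
each such $S$ satisfies
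\begin{equation}\label{e:upper}
\kappa^n\le CN^{\dim S}\le CN^e .
\end{equation}
This proves the last assertion.

Assume now that all the inequalities $\ell_\Sigma\ge w_\Sigma$ hold. We shall
reach a contradiction. Since $\ell_\Sigma\le C\kappa^n$, we have
\begin{equation}\label{e:scale}
N^e/C\le\kappa^n\le CN^e .
\end{equation}
By \eqref{e:upper}, every simple submodule of $\QQ$ is then supported on a
stratum of dimension $e$. Let $\Sigma$ be the union of these strata. The map
from $\QQ$ to the sum of its stalks at the generic points of $\Sigma$ is
injective, since its kernel has no simple submodule. So $\QQ=\QQ_\Sigma$.

Define subspaces $J_\Sigma\subset I\subset I'$ of $\K\otimes\Omega$ by
\[
I=\{\omega:\gamma\Phi_{\kappa+N}(\fa^N\omega)=0\},\qquad
I'=\{\omega:\gamma\Phi_{\kappa+N}(\fa^{N+1}\omega)=0\}.
\]
By {\bf(A)}, the kernel of $\Phi_\kappa:\Omega\to H(\QQ_\Sigma)_\kappa$ is
contained in $I$. If $I=J_\Sigma$, then $\Phi_\kappa$ has rank
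$\ell_\Sigma\ge w_\Sigma$. It is then surjective, which is absurd. So some
element of $I$ is outside $J_S$, for some component $S$ of $\Sigma$.
Lemma~\ref{l:exp}(a), with $c=0$, gives a non-zero form $v$ of degree
$O(\kappa)$ such that
\begin{equation}\label{e:deg}
\gamma\Phi_{\kappa+N}(vX_0)=0
\end{equation}
for the block of $S$.

Suppose that $e=0$. Then $vX_0$ contains $X(k+N,0)$. By Lemma~\ref{l:socle},
this space maps onto the line $H(\MM_S)_\kappa$. So $\gamma$ vanishes on that
line, contrary to the definition of $\QQ$.

Suppose that $e\ge1$. Let $\mathcal T$ be the span of the linear forms
$\gamma_h$ on $H(\QQ_\Sigma)_\kappa$, for $h\in\fa^{N+1}$. By \eqref{e:deg} and
{\bf(B)}, they vanish on $\Phi_{\kappa+N}(v^2X_0)$. By Lemma~\ref{l:socle},
this space has dimension at least $N^e/C-O(\kappa N^{e-1})$. As $\kappa=o(N)$,
we get
\begin{equation}\label{e:T1}
\dim\mathcal T\le w_\Sigma-N^e/C .
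\end{equation}

To bound $\dim\mathcal T$ from below, let $c$ be as in Corollary~\ref{c:core}
and let $S'$ be any component of $\Sigma$. No element of $I$ has an exponent at
$S'$ with all entries at least $jc$. Otherwise Lemma~\ref{l:exp}(a) and
Corollary~\ref{c:core}(c) would give $\kappa^{n-1}\le CN^{e-1}$. But
\eqref{e:scale} gives $\kappa^{n-1}\ge N^{e-e/n}/C$, and $e<n$.

Choose $y\in\fa$ generating $L$ at the generic point of $S'$. Then
$yI'\subset I$, and multiplication by $y$ lowers the entries of large exponents
by the $d_i$. So every exponent of $I'$ at $S'$ has an entry less than
$jc+\max d_i$. Applying Lemma~\ref{l:exp}(b) to each $S'$ gives
$\dim I'/J_\Sigma=O(\kappa^{n-1})$. By {\bf(A)},
\begin{equation}\label{e:T2}
\dim\mathcal T\ge\dim\Omega/I'\ge\ell_\Sigma-O(\kappa^{n-1})
\ge w_\Sigma-O(N^{e-e/n}).
\end{equation}
For large $N$, the inequalities \eqref{e:T1} and \eqref{e:T2} are incompatible.
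\end{proof}

\subsection{The multiplicities of the roots below $-1$}

Let $0<\kappa<N$. By exactness,
$H(\QQ_j)_\kappa=\nu^{j-1}H_\kappa/\nu^jH_\kappa$. Denote by $\Phi^{(j)}$ the
map of Proposition~\ref{p:hall}. It sends $\omega$ to the class of
$\nu^{j-1}\Phi_\kappa(\omega)$. By that proposition, it remains to prove that
\[
\nu^{j-1}H_\kappa\subset\Lambda_\kappa
\quad\Longleftrightarrow\quad\Phi^{(j)}\text{ is surjective}.
\]
If $\Phi^{(j)}$ is surjective, the inclusion follows from Nakayama's lemma.
Suppose that it is not. Then $\kappa^n\le CN^{n-j}$.

We claim that, for $i<j$, the equality $\Phi^{(i)}(\omega)=0$ implies
$\nu^{i-1}\Phi_\kappa(\omega)=0$. By Lemma~\ref{l:local} it suffices to show
that $\omega\in W_{i-1}$. If not, then $\omega\notin J_S$ for some resonant
stratum $S$ of codimension $i$. By Lemmas~\ref{l:exp}(a) and~\ref{l:socle}, the
subspace $\Phi_{\kappa+N}(\fa^N\omega)$ of $H(\QQ_i)_\kappa$ has dimension at
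least $N^{n-i}/C$. On the other hand, differentiating $\Phi^{(i)}(\omega)=0$
with \eqref{e:nabla} shows that this subspace lies in $\Phi^{(i)}(\Omega)$. By
\eqref{e:van}, the latter has dimension at most $C\kappa^n\le CN^{n-j}$. This
is impossible for large $N$, and the claim follows.

Now let $\sum_{i\ge1}\nu^{i-1}\Phi_\kappa(\omega_i)$ be an element of
$\Lambda_\kappa\cap\nu^{j-1}H_\kappa$. Applying the claim for $i=1,\dots,j-1$
in turn shows that its first $j-1$ terms vanish. Its class in
$H(\QQ_j)_\kappa$ is therefore $\Phi^{(j)}(\omega_j)$. Since $\Phi^{(j)}$ is
not surjective, $\nu^{j-1}H_\kappa$ is not contained in $\Lambda_\kappa$.

Thus $-1-\kappa/N$ has multiplicity at least $j$ if and only if
$\ell_\Sigma<w_\Sigma$ for some $\Sigma$ of codimension $j$. Its multiplicity
is $q(\kappa)$, and Theorem~\ref{t1} is proved. \qed

\end{document}
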